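\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,natbib}
\usepackage[margin=1in]{geometry}
\bibpunct{(}{)}{;}{a}{}{,}
\newcommand{\E}{{\rm E}}
\newcommand{\Prob}{{\rm P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nc}{n_{{\rm CO},j}}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\title{\large Exact Randomization Intervals in Cluster Randomized Trials with Noncompliance: Finite-Sample Coverage under Arbitrary Effect Heterogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cluster randomized trials often combine few clusters, unequal cluster sizes, low compliance, and effects that vary from cluster to cluster. Large-sample intervals for the complier effect are then in doubt, while the exact interval obtained by inverting Fisher's randomization test assumes a constant effect. We prove that the exact interval has a coverage guarantee without this assumption. In every finite population, and under every design that treats the two arms symmetrically, the unmodified interval of nominal level $1-\alpha$ covers a fixed weighted average of the complier effects with probability at least $1-2\alpha$. No condition is placed on the outcomes, the effects, the cluster sizes, the number of clusters, or the strength of the instrument. Under complete or matched-pair randomization, the quantity covered is the complier average causal effect with only $O(\log(1/\alpha))$ clusters reweighted, however large the trial. Neither this order nor the factor two can be improved. A simple modification gives the same coverage of a fixed weighted average under any design, and for two-stage least squares.
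\end{abstract}

\section{Introduction}

Policies are often evaluated by randomizing villages, schools or clinics, whose members then decide whether to take up the treatment. The usual target in such a cluster randomized trial (CRT) is the complier average causal effect, or CACE \citep{air}.

The evaluation of biometric smartcard payments in India is one example \citep{mns}. In the data analyzed by \citet{kk}, cluster sizes range from 6 to 85, and take-up ranges from under 10\% to 90\% or more. Kang and Keele propose two confidence intervals for such trials. Their almost exact interval lets the effect vary across clusters, but needs many clusters, none of them dominant. Their exact interval holds in any sample, but needs the complier effect to be the same in every cluster.

This choice is familiar throughout randomization inference. Intervals built from the test of \citet{fisher} rest on the randomization alone, but they are intervals for a constant effect, which few investigators believe in. The difficulty is real: when outcomes are unrestricted, no procedure that returns bounded intervals can cover the average effect at a conventional level in every population. It is natural to ask whether the exact interval covers anything when effects vary, and if so, how far that quantity is from the CACE.

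This paper answers both questions. For any design that is symmetric in the two arms, the exact interval covers a nonrandom weighted average of the cluster-level complier effects, with at most twice the nominal error rate (Proposition \ref{p1}). In the standard designs, all but a bounded number of clusters receive their proper CACE weights (Proposition \ref{p2}), and this conclusion is sharp (Proposition \ref{p3}). We then extend the coverage guarantee to unequal allocation and to other estimators (Proposition \ref{p4}). Clusters of size one with full compliance are a special case, so the results also apply to Fisher's interval in an ordinary experiment. All proofs are in the supplementary materials at the end of the paper.

\section{Review of Cluster Randomized Trials and Noncompliance}

\subsection{Notation}

There are $J$ clusters, and cluster $j$ has $n_j$ units. Its assignment is $Z_j\in\{0,1\}$, which we also code as $\eps_j=2Z_j-1$. Let $Y_j^{(z)}$ be the total outcome in cluster $j$ under assignment $z$, and $D_j^{(z)}$ the number of units taking treatment. The collection $\mathcal F$ of potential outcomes is fixed. We observe $Y_j=Y_j^{(Z_j)}$ and $D_j=D_j^{(Z_j)}$. For a candidate effect $t$, the potential and observed adjusted responses are
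\[
A_j^{(z)}(t)=Y_j^{(z)}-tD_j^{(z)},\qquad A_j(t)=Y_j-tD_j .
\]
We write $\mathbf Z'$, or $\eps'$, for an independent copy of the assignment vector $\mathbf Z$. The symbol $\Prob'$ denotes probability over this copy with $\mathbf Z$ held fixed. Throughout, $0<\alpha<1/2$.

\subsection{Assumptions}

The first two assumptions define the setting.

\begin{assumption}[Cluster Randomization]\label{a1}
The vector $\mathbf Z$ is drawn from a known distribution $\Prob$, which may depend on cluster sizes and pretreatment covariates.
\end{assumption}

\begin{assumption}[Instrumental Variable]\label{a2}
There is no interference, there are no defiers, there is at least one complier, and assignment affects outcomes only through treatment received.
\end{assumption}

Let $\nc$ be the number of compliers in cluster $j$, and $\tau_j$ their average effect. We use Assumption \ref{a2} only through its consequence
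\begin{equation}\label{e:iv}
A_j^{(1)}(t)-A_j^{(0)}(t)=\nc(\tau_j-t).
\end{equation}
In particular, treatment may spill over within a cluster if $\tau_j$ is read as the cluster's total effect per complier. The third assumption is under the investigator's control.

\begin{assumption}[Symmetric Design]\label{a3}
The vectors $\mathbf Z$ and $\mathbf 1-\mathbf Z$ have the same distribution.
\end{assumption}

Assumption \ref{a3} holds for fair coin flips and for complete, stratified and matched-pair randomization with 1:1 allocation. It continues to hold after rerandomization \citep{mr} by any balance criterion that ignores which arm is labeled as treated. Section \ref{s:agree} removes it.

\subsection{Complier Average Effects}\label{s:targets}

For nonnegative weights $w=(w_1,\dots,w_J)$ with $\sum_jw_j\nc>0$, define
\[
\tau(w)=\frac{\sum_j w_j\nc\tau_j}{\sum_j w_j\nc}.
\]
The CACE is $\tau=\tau(1,\dots,1)$. By convention, $\tau_j=\tau$ in a cluster without compliers. We use two neighborhoods of $\tau$.

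The first describes how the CACE varies over random subsets of clusters. Let $S=\{j:Z_j\ne Z'_j\}$, and let $\tau_S$ be the CACE of the clusters in $S$, with $\tau_S=\tau$ if they contain no compliers. Let $\mathcal I_\alpha=[t^-,t^+]$ be the smallest interval containing $\tau$ such that
\[
\Prob(\tau_S<t^-)\le\alpha^2/8,\qquad \Prob(\tau_S>t^+)\le\alpha^2/8 .
\]
Under 1:1 complete randomization, $S$ is a simple random sample of about half the clusters. Thus $\mathcal I_\alpha$ is a central range for the CACE of a random half of the trial.

The second neighborhood changes the weights of only a few clusters:
\[
\mathcal T_k=\{\tau(w):\ 0\le w_j\le2\text{ for all }j,\text{ and }w_j\neq1\text{ for at most }k\text{ clusters}\}.
\]
This set is an interval containing $\tau$, since $w$ can be moved linearly to $(1,\dots,1)$. It is closed, since each of its points is an average of the finitely many points with all $w_j\in\{0,1,2\}$.

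Both neighborhoods lie in $[\min_j\tau_j,\max_j\tau_j]$. Neither depends on the untreated outcomes, and both equal $\{\tau\}$ when the $\tau_j$ are constant.

\section{Review of Extant Methods of Inference}

\subsection{The Exact Method}

The exact method of \citet{kk} is a cluster-level version of the method of \citet{ir}. It holds the adjusted responses fixed and redraws the assignment. The one-sided $p$-values are
\[
p^+(t)=\Prob'\Big(\sum_j\eps_j'A_j(t)\ge\sum_j\eps_jA_j(t)\Big),\qquad
p^-(t)=\Prob'\Big(\sum_j\eps_j'A_j(t)\le\sum_j\eps_jA_j(t)\Big).
\]
Under complete randomization, these are the permutation $p$-values of the difference in mean adjusted responses. The confidence set is
\[
\mathcal C_\alpha=\{t:\ p^+(t)>\alpha/2\text{ and }p^-(t)>\alpha/2\}.
\]
We call it the exact interval, although with a weak instrument it may be unbounded or disconnected. If all the $\tau_j$ are equal, it covers $\tau$ with probability at least $1-\alpha$.

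\subsection{Results for Heterogeneous Effects}

Earlier results for heterogeneous effects are of three kinds. The first kind is asymptotic. Studentized randomization tests are valid for average effects in large samples, under conditions that yield a central limit theorem \citep{cr,wd}. \citet{acl} prove this for the complier effect without requiring a strong instrument.

The second kind restricts the outcomes. \citet{rh} give exact intervals for binary outcomes, and \citet{sdt} show that Fisher's test itself is valid for the null of no average effect with binary outcomes in several standard designs. \citet{sandoval} and \citet{freidling} give finite-sample intervals for outcomes in a known bounded range.

The third kind is closest to ours, because it is exact and leaves the outcomes unrestricted. \citet{cdlm} show that the lower limit of a Fisher interval is a confidence bound for the largest effect, and the upper limit a confidence bound for the smallest. They also treat quantiles of the effects using rank statistics; see \citet{dl} for recent work. For the Fisher interval itself, these results say that it is likely to meet the range of the effects. They allow it to meet that range at a different place under every assignment.

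That can indeed happen. Take $J\ge2/\alpha$ clusters, each consisting of one complier, with $Y_j^{(0)}=0$ and $Y_j^{(1)}=j$, and treat one cluster at random. If cluster $j$ is treated, then $\mathcal C_\alpha=\{j\}$. No number is covered with probability above $1/J$.

\section{Properties of the Exact Method}

\subsection{Fixed Population}

Proposition \ref{p1} shows that this failure is impossible in a symmetric design.

\begin{proposition}\label{p1}
Suppose Assumptions \ref{a1}--\ref{a3} hold. For every population $\mathcal F$ there is a number $\tau^*\in\mathcal I_\alpha$, depending only on $\mathcal F$, the design and $\alpha$, such that
\[
\Prob(\tau^*\in\mathcal C_\alpha)\ge1-2\alpha .
\]
More precisely, $\Prob(p^+(\tau^*)\le\alpha/2)\le\alpha$ and $\Prob(p^-(\tau^*)\le\alpha/2)\le\alpha$.
\end{proposition}

A nominal 95\% interval is therefore always a 90\% confidence interval for a weighted complier effect that is fixed before randomization. To guarantee 95\%, one uses the nominal 97.5\% interval. When the permutation distribution is close to Normal, this raises the critical value from 1.96 to 2.24.

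The reason is as follows. By symmetry we may replace $\eps'$ by $-\eps'$, which gives
\begin{equation}\label{e:agree}
p^+(t)=\Prob'\Big(\sum_{j:Z_j=Z_j'=1}A_j^{(1)}(t)-\sum_{j:Z_j=Z_j'=0}A_j^{(0)}(t)\le0\Big).
\end{equation}
The contrast in \eqref{e:agree} uses only the clusters on which the two assignments agree. Two investigators who drew $\mathbf Z$ and $\mathbf Z'$ would see the same data on those clusters, whatever the effects. Counting such pairs shows that $t$ cannot be both often rejected as too small and often rejected as too large. Some value of $t$ is then rarely rejected in either direction.

Representations of permutation intervals by subsamples go back to \citet{hartigan}; see also \citet{tritchler}. Counting pairs to obtain a factor of two is the idea behind the jackknife+ \citep{bcrt} and the regression test of \citet{guan}. Here the count is used to show that a common target exists.

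Proposition \ref{p2} locates the target more precisely. It involves the design through the constant
\[
\Lambda=\max_{x\in\{-1,1\}^J}\E\prod_{j=1}^J\big(1+\eps_jx_j/\sqrt2\big)\ \ge 1,
\]
which measures how far the design is from independent coin flips.

\begin{proposition}\label{p2}
In Proposition \ref{p1}, $\tau^*$ can be chosen in $\mathcal I_\alpha\cap\mathcal T_k$, where
\[
k=\lceil250\log(2\Lambda/\alpha)\rceil .
\]
We have $\Lambda=1$ for fair coin flips, $\Lambda\le3$ for 1:1 complete randomization, and $\Lambda\le3^H$ for 1:1 randomization within $H$ strata. Rerandomization with acceptance probability $q$ multiplies these bounds by $1/q$. For matched pairs, the conclusion holds with $\Lambda$ replaced by $1$ and $\mathcal T_k$ by $\mathcal T_{2k}$.
\end{proposition}

Thus, under complete randomization, the exact interval covers the CACE up to the weights of a number of clusters that depends only on $\alpha$. The test statistic need not be close to Normal, and in a rerandomized trial the symmetric balance criterion may be arbitrarily complicated.

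For a simple illustration, take 20 clusters consisting of one complier each, and treat 10 at random. Let all potential outcomes be zero except $Y_1^{(1)}=100$, so that $\tau=5$. Whenever cluster 1 is a control, the 95\% interval is $\{0\}$. It therefore covers $\tau$ at most half the time. It always covers $\tau^*=0$, the CACE of the other 19 clusters.

\subsection{Growing Population}

Because $k$ does not grow with $J$, the target is very close to the CACE in large trials.

\begin{corollary}\label{c1}
Whenever the denominator below is positive, the target in Proposition \ref{p2} satisfies
\[
|\tau^*-\tau|\le\frac{k\max_j\nc|\tau_j-\tau|}{\sum_j\nc-k\max_j\nc}.
\]
\end{corollary}

With bounded $\Lambda$, cluster sizes and effects, and compliance bounded away from zero, the bound is $O(1/J)$. The usual sampling error is of order $J^{-1/2}$.

Proposition \ref{p3} shows that Proposition \ref{p2} is best possible apart from the constant 250. Part (b) applies to other methods as well, and is an argument of the type used by \citet{bs}.

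\begin{proposition}\label{p3}
Let $J$ be even, let each cluster consist of one complier, and fix $k$.
\begin{enumerate}
\item[(a)] Let $r\ge2$ be an integer and $\alpha>2^{-r}$. Under 1:1 complete randomization, there is a sequence of populations for which
\[
\limsup_{J\to\infty}\ \sup_{t\in\mathcal T_k}\Prob(t\in\mathcal C_\alpha)\le1-2\cdot2^{-r}.
\]
\item[(b)] Fix $d\ge1$ and $\alpha<1/4$. Use 1:1 complete randomization conditioned on $Z_1=\dots=Z_d$, for which $\Lambda\le2^{d+1}$ when $J$ is large. Consider any confidence set that is bounded when compliance is perfect and all observed outcomes are zero. If $k<d+\log_2(1/\alpha)-3$, then for every large $J$ there is a population in which each point of $\mathcal T_k$ has coverage below $1-2\alpha$.
\end{enumerate}
\end{proposition}

Letting $\alpha$ decrease to $2^{-r}$ in (a) shows that the factor two in Proposition \ref{p2} cannot be lowered, even in large trials. Part (b) shows that the order $\log(\Lambda/\alpha)$ is necessary. The case $d=1$ is ordinary complete randomization.

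\section{An Agreement Approach for Other Designs and Estimators}\label{s:agree}

Equation \eqref{e:agree} suggests a method that needs neither a symmetric design nor a statistic based on totals. A \emph{contrast} is a function $\kappa(S_1,S_0;a)$ of two disjoint sets of clusters and the responses $a_j$ of the clusters in those sets. We require it to be continuous in $a$, to be nondecreasing in $a_j$ for $j\in S_1$, and to change sign when $S_1$ and $S_0$ are exchanged. Three examples are
\[
\sum_{S_1}a_j-\sum_{S_0}a_j,\qquad
\frac1{|S_1|}\sum_{S_1}\frac{a_j}{n_j}-\frac1{|S_0|}\sum_{S_0}\frac{a_j}{n_j},\qquad
\frac{\sum_{S_1}a_j}{\sum_{S_1}n_j}-\frac{\sum_{S_0}a_j}{\sum_{S_0}n_j},
\]
where the last two are set to zero if either set is empty. The first is the totals contrast. The other two, applied to $A(t)$, are the estimating equations for the cluster-level Wald estimator and two-stage least squares (TSLS).

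Let $S_{zz'}=\{j:Z_j=z,\ Z_j'=z'\}$. We evaluate the contrast where the two assignments agree and where they disagree:
\[
K_t^{\rm a}=\kappa(S_{11},S_{00};A(t)),\qquad K_t^{\rm d}=\kappa(S_{10},S_{01};A(t)).
\]
Both can be computed from the data and a fresh draw $\mathbf Z'$. Define
\begin{align*}
\bar p^+(t)&=\max\{\Prob'(K_t^{\rm a}\le0),\ \Prob'(K_t^{\rm d}\le0)\},\\
\bar p^-(t)&=\max\{\Prob'(K_t^{\rm a}\ge0),\ \Prob'(K_t^{\rm d}\ge0)\},
\end{align*}
and let $\bar{\mathcal C}_\alpha$ be the set of $t$ at which both exceed $\alpha/2$.

\begin{proposition}\label{p4}
Suppose Assumptions \ref{a1} and \ref{a2} hold. For every design, contrast and population, there is a nonrandom $\tau^*\in[\min_j\tau_j,\max_j\tau_j]$ such that $\Prob(\tau^*\in\bar{\mathcal C}_\alpha)\ge1-2\alpha$. For the totals contrast, $\tau^*$ can be chosen in $\mathcal I_\alpha$.
\end{proposition}

In a symmetric design the two terms in each maximum are equal, and the totals contrast returns the exact interval. The TSLS contrast has the advantage that adding a constant to every unit's outcome leaves the set unchanged.

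The smartcard trial treated 112 of 157 clusters, so it falls under Proposition \ref{p4}. Alternatively, one can set aside 67 treated clusters at random. Under complete randomization, and given the discarded set, the remaining 90 clusters form a 1:1 trial to which Propositions \ref{p1} and \ref{p2} apply.

\section{Discussion}

In a symmetric design, the exact interval remains a confidence interval when the constant-effect model used to derive it is false. Heterogeneity can at most double its error rate, provided the target is allowed to reweight a few clusters. No informative method can avoid that proviso.

The results have limits. The target $\tau^*$ is shown to exist but is not given by a formula, and it may depend on $\alpha$. We have not optimized the constant 250, which gives $k\approx1200$ at $\alpha=0.05$. For trials with fewer clusters than that, the useful bound on the target is $\mathcal I_\alpha$. Under unequal allocation, $\bar{\mathcal C}_\alpha$ can be longer than the usual intervals, and we have not proved an analogue of Proposition \ref{p2} with $k$ independent of $J$. Finally, the guarantees concern exactly computed $p$-values, so Monte Carlo error must be controlled separately.

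\appendix
\section{Supplementary Materials: Proofs}

Write $\pi^\pm(t)=\Prob(\bar p^\pm(t)\le\alpha/2)$. For the totals contrast, $K_t^{\rm d}=\frac12\sum_j(\eps_j-\eps_j')A_j(t)$, so $\bar p^\pm\ge p^\pm$ in every design. Under Assumption \ref{a3}, equality holds, because replacing $\mathbf Z'$ by $\mathbf 1-\mathbf Z'$ exchanges $K_t^{\rm a}$ and $K_t^{\rm d}$. In Propositions \ref{p1}, \ref{p2} and \ref{p4}, it therefore suffices to find a point of the stated set at which $\pi^+\le\alpha$ and $\pi^-\le\alpha$.

\subsection{Existence of a Fixed Target}

\begin{lemma}\label{l1}
For every design, contrast and $t$, we have $\min\{\pi^+(t),\pi^-(t)\}\le\alpha$.
\end{lemma}

\begin{proof}
The quantity $K_t^{\rm a}$ is a function of $S_{11}$, $S_{00}$, the values $A_j^{(1)}(t)$ on $S_{11}$, and the values $A_j^{(0)}(t)$ on $S_{00}$. Hence $K_t^{\rm a}(\mathbf z,\mathbf z')=K_t^{\rm a}(\mathbf z',\mathbf z)$.

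Let $R^\pm$ be the set of assignments with $\bar p^\pm(t)\le\alpha/2$. Each pair $(\mathbf z,\mathbf z')\in R^+\times R^-$ satisfies $K_t^{\rm a}(\mathbf z,\mathbf z')\le0$ or $K_t^{\rm a}(\mathbf z',\mathbf z)\ge0$. Conditioning on $\mathbf z$, the pairs of the first kind have probability at most $\pi^+\alpha/2$. Conditioning on $\mathbf z'$, those of the second kind have probability at most $\pi^-\alpha/2$. So
\[
\pi^+\pi^-\le\frac\alpha2(\pi^++\pi^-),
\]
which is impossible if both $\pi^+$ and $\pi^-$ exceed $\alpha$.
\end{proof}

\begin{lemma}\label{l2}
Suppose $u^-\le u^+$, $\pi^-(u^-)\le\alpha$ and $\pi^+(u^+)\le\alpha$. Then some $\tau^*\in[u^-,u^+]$ has $\pi^+(\tau^*)\le\alpha$ and $\pi^-(\tau^*)\le\alpha$.
\end{lemma}

\begin{proof}
There are finitely many pairs of assignments, and the contrasts are continuous in $t$. Every contrast that is nonzero at $t_0$ therefore keeps its sign on a common neighborhood of $t_0$. On this neighborhood, $\bar p^\pm(t)\le\bar p^\pm(t_0)$ for every assignment, so $\pi^\pm(t)\ge\pi^\pm(t_0)$. Thus the sets $O^\pm=\{t:\pi^\pm(t)>\alpha\}$ are open. They are disjoint by Lemma \ref{l1}. If they covered the connected set $[u^-,u^+]$, one of them would contain it. But $u^+\notin O^+$ and $u^-\notin O^-$.
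\end{proof}

The lemma does not need the $p$-values to be monotone in $t$. This is why weak instruments and two-sided noncompliance cause no difficulty.

\begin{proof}[Proof of the first claim of Proposition \ref{p4}]
Let $t=\max_j\tau_j$ and $K^0=\kappa(S_{10},S_{01};A^{(0)}(t))$. By \eqref{e:iv} and monotonicity, $K_t^{\rm d}\le K^0$. Also $K^0(\mathbf z,\mathbf z')=-K^0(\mathbf z',\mathbf z)$, so $K^0\le0$ on at least half of the probability mass of $R^+\times R^+$. Each $\mathbf z\in R^+$ has $\Prob'(K^0\le0)\le\alpha/2$. Hence $\pi^+(t)^2/2\le\pi^+(t)\alpha/2$, that is, $\pi^+(t)\le\alpha$. In the same way, $\pi^-(\min_j\tau_j)\le\alpha$. Apply Lemma \ref{l2}.
\end{proof}

\subsection{Proof of Proposition \ref{p1}}

From now on we use the totals contrast. For a given $t$, put
\[
\mu_j=\tfrac12\nc(\tau_j-t),\qquad s(\eps)=\tfrac12\sum_j\eps_j\{A_j^{(1)}(t)+A_j^{(0)}(t)\},
\]
\[
M=\sum_j\mu_j(1-\eps_j\eps_j'),\qquad \Delta=s(\eps')-s(\eps).
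\]
By \eqref{e:iv}, $A_j(t)=\frac12\{A_j^{(1)}(t)+A_j^{(0)}(t)\}+\eps_j\mu_j$. Therefore $\sum_j(\eps_j-\eps_j')A_j(t)=M-\Delta$, and
\[
p^+(t)=\Prob'(M\le\Delta).
\]
The same formula gives $p^-(t)$ after $(s,\mu)$ is replaced by $(-s,-\mu)$. It is thus enough to treat $p^+$ at upper endpoints. Inequalities between distributions below are pointwise.

\begin{lemma}\label{l3}
Suppose $\Prob(p^+(t)\le\alpha/2)>\alpha$. Then there are distributions $Q_1\le2\Prob/\alpha$ and $Q\le\Prob/\alpha$ with the following two properties when $\eps\sim Q_1$ and $\eps'\sim Q$ are independent:
\begin{enumerate}
\item[(i)] $\Pr(M\le\Delta)<1/2$;
\item[(ii)] the law of $\Delta$ is an equal mixture of a law symmetric about zero and a law on $[0,\infty)$. In particular, $\Pr(\Delta\ge0)\ge3/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R=\{p^+(t)\le\alpha/2\}$ and $Q=\Prob(\cdot\mid R)$. Split $Q$ at a median of $s$, dividing the mass at the median if necessary. This gives $Q=(Q_1+Q_2)/2$, where every value of $s$ under $Q_1$ is at most every value under $Q_2$. For each $\eps\in R$, we have $Q(\eps':M\le\Delta)\le(\alpha/2)/\Prob(R)<1/2$, which proves (i). Under $Q_1\times Q_1$ the variable $\Delta$ is symmetric, and under $Q_1\times Q_2$ it is nonnegative. This proves (ii).
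\end{proof}

Take $t=t^+$, the upper endpoint of $\mathcal I_\alpha$. Since $M=\sum_{j\in S}\nc(\tau_j-t)$, the event $M>0$ implies $\tau_S>t^+$. It has probability at most $\alpha^2/8$ under the design. If $\Prob(p^+(t)\le\alpha/2)>\alpha$, then under $Q_1\times Q$,
\[
\Pr(M\le\Delta)\ge\Pr(\Delta\ge0)-\Pr(M>0)\ge\frac34-\frac2{\alpha^2}\cdot\frac{\alpha^2}8=\frac12 ,
\]
contradicting (i). Hence $\pi^+(t^+)\le\alpha$, and likewise $\pi^-(t^-)\le\alpha$. Lemma \ref{l2} now gives Proposition \ref{p1} and the second claim of Proposition \ref{p4}. \qed

\subsection{Proof of Proposition \ref{p2} and Corollary \ref{c1}}

Let $L=\log(2\Lambda/\alpha)>1$. We use two classical inequalities.

The first is Bonami's hypercontractive inequality \citep[Chapter 9]{odonnell}. If $F(x)=\sum_B c_B\prod_{j\in B}x_j$ on $\{-1,1\}^J$ and $0\le r\le1$, then $\sum_Br^{|B|}|c_B|^2\le\|F\|_{1+r}^2$, with the norm taken under the uniform distribution. The complex case follows from the real one because the noise operator has a nonnegative kernel.

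The second is Esseen's smoothing inequality \citep[Section XVI.3]{feller}. Suppose two laws with finite means have characteristic functions $\varphi$ and $\psi$, and the second has a density bounded by $h$. For any $U>0$, their distribution functions differ by at most
\[
\frac1\pi\int_{-U}^U\frac{|\varphi(u)-\psi(u)|}{|u|}\,du+\frac{24h}{\pi U}.
\]

\begin{lemma}\label{l4}
Let $f$ be a complex function with $\E|f(\eps)|\le1$ and $|f|\le2/\alpha$, where $\eps\sim\Prob$. Put $\hat f(B)=\E[f(\eps)\prod_{j\in B}\eps_j]$. Then $\sum_B(4L)^{-|B|}|\hat f(B)|^2\le e$.
\end{lemma}

\begin{proof}
Let $F(x)=\E[f(\eps)\prod_j(1+\eps_jx_j/\sqrt2)]$. Its coefficients are $c_B=2^{-|B|/2}\hat f(B)$. We have $\|F\|_1\le1$ and $\|F\|_\infty\le2\Lambda/\alpha=e^L$, so $\|F\|_{1+r}^2\le e^{2Lr}$. Apply Bonami's inequality with $r=1/(2L)$.
\end{proof}

The next lemma says that a weighted inner product of two assignments behaves like independent Normal noise, even after each assignment is conditioned on an arbitrary event that is not too rare. Inner products under such conditioning also appear in the analysis of the gap Hamming problem \citep{chr}.

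\begin{lemma}\label{l5}
Let $\eps\sim Q_1$ and $\eps'\sim Q$ be independent, with $Q_1,Q\le2\Prob/\alpha$. Let $W=\sum_j\nu_j\eps_j\eps_j'$, where $|\nu_j|\le b$ and $\sigma^2=\sum_j\nu_j^2\ge b^2>0$. Then
\begin{equation}\label{e:second}
\E W^2\le\sigma^2+87L^2b^2 .
\end{equation}
If $G$ is an independent standard Normal variable, then for any real function $s$, with $\Delta=s(\eps')-s(\eps)$,
\begin{equation}\label{e:kolm}
\sup_y|\Pr(\Delta+W\ge y)-\Pr(\Delta+\sigma G\ge y)|\le27Lb/\sigma .
\end{equation}
\end{lemma}

\begin{proof}
For real $u$, let $f=e^{-\mathrm{i}us}\,dQ_1/d\Prob$ and $g=e^{\mathrm{i}us}\,dQ/d\Prob$. By Lemma \ref{l4} and the Cauchy--Schwarz inequality,
\begin{equation}\label{e:cs}
\sum_B(4L)^{-|B|}|\hat f(B)\hat g(B)|\le e .
\end{equation}
Taking $u=0$,
\[
\E W^2=\sigma^2+2\sum_{j<l}\nu_j\nu_l\hat f(\{j,l\})\hat g(\{j,l\})\le\sigma^2+2b^2(4L)^2e,
\]
which gives \eqref{e:second}.

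Now let $U=1/(5Lb)$ and $|u|\le U$. Expanding $e^{\mathrm{i}uW}=\prod_j(\cos u\nu_j+\mathrm{i}\eps_j\eps_j'\sin u\nu_j)$ gives
\[
\varphi(u):=\E e^{\mathrm{i}u(\Delta+W)}=\Big(\prod_j\cos u\nu_j\Big)\sum_B\hat f(B)\hat g(B)\prod_{j\in B}(\mathrm{i}\tan u\nu_j).
\]
The term $B=\emptyset$ of the sum equals $\E e^{\mathrm{i}u\Delta}$. Since $|u\nu_j|\le1/5$, we have $|\tan u\nu_j|\le\frac54|u|b=(|u|/U)(4L)^{-1}$. By \eqref{e:cs}, the other terms total at most $e|u|/U$ in absolute value.

For $|x|\le1$ we have $e^{-x^2/2-x^4/8}\le\cos x\le e^{-x^2/2}$. Hence
\[
0\le e^{-\sigma^2u^2/2}-\prod_j\cos u\nu_j\le e^{-\sigma^2u^2/2}\,u^4b^2\sigma^2/8 .
\]
The characteristic function $\psi$ of $\Delta+\sigma G$ therefore satisfies
\[
|\varphi(u)-\psi(u)|\le e^{-\sigma^2u^2/2}\big(e|u|/U+u^4b^2\sigma^2/8\big).
\]
The density of $\Delta+\sigma G$ is at most $1/(\sigma\sqrt{2\pi})$. Esseen's inequality bounds the left side of \eqref{e:kolm} by
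\[
\Big(e\sqrt{\frac2\pi}+\frac{24}{\pi\sqrt{2\pi}}\Big)\frac1{\sigma U}+\frac{b^2}{2\pi\sigma^2}
\le26.1\frac{Lb}\sigma+0.16\frac b\sigma\le27\frac{Lb}\sigma .\qedhere
\]
\end{proof}

\paragraph{The endpoints of $\mathcal T_k$.}
Let $t=\max\mathcal T_k$. Then $\sum_jw_j\mu_j\le0$ for every $w\in[0,2]^J$ with at most $k$ entries different from one. (If $\sum_jw_j\nc=0$, the sum is zero.) Let $B_k$ index the $k$ largest values of $|\mu_j|$, or all clusters if $J<k$. Taking $w_j=1+\operatorname{sign}(\mu_j)$ on $B_k$ gives
\[
\sum_j\mu_j+\sum_{j\in B_k}|\mu_j|\le0 .
\]
Let $b$ be the $k$th largest $|\mu_j|$, with $b=0$ if $J<k$. Let $\nu_j$ be $\mu_j$ truncated to $[-b,b]$, and let $W=\sum_j\nu_j\eps_j\eps_j'$. Then $\sum_j|\mu_j-\nu_j|=\sum_{B_k}|\mu_j|-kb$, so for every pair of assignments
\[
M\le\sum_j\mu_j+\sum_j|\mu_j-\nu_j|-W\le-kb-W .
\]
Suppose that $\Prob(p^+(t)\le\alpha/2)>\alpha$, and take $Q_1\times Q$ from Lemma \ref{l3}. By (i),
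\begin{equation}\label{e:contra}
\Pr(\Delta+W+kb\ge0)<1/2 .
\end{equation}
If $b=0$, this contradicts $\Pr(\Delta\ge0)\ge3/4$. Otherwise $\sigma^2=\sum_j\nu_j^2\ge b^2$, and Lemma \ref{l5} applies. Put $x=kb/\sigma$, and recall that $k\ge250L$.

If $x\ge2.1$, then Markov's inequality and \eqref{e:second} give
\[
\Pr(W<-kb)\le x^{-2}+87L^2/k^2<1/4 .
\]
Together with $\Pr(\Delta\ge0)\ge3/4$, this contradicts \eqref{e:contra}.

If $x<2.1$, let $\Phi$ be the standard Normal distribution function. Property (ii) and concavity of $\Phi$ on $[0,2.1]$ give
\[
\Pr(\Delta+\sigma G+kb\ge0)\ge\frac14+\frac{\Phi(x)}2\ge\frac12+\frac x9 .
\]
By \eqref{e:kolm}, replacing $\sigma G$ by $W$ changes this probability by at most $27Lx/k\le27x/250<x/9$. This again contradicts \eqref{e:contra}.

We conclude that $\pi^+(\max\mathcal T_k)\le\alpha$, and likewise $\pi^-(\min\mathcal T_k)\le\alpha$. Both $\mathcal T_k$ and $\mathcal I_\alpha$ contain $\tau$. Each endpoint of their intersection is the corresponding endpoint of one of them, so Lemma \ref{l2} gives $\tau^*\in\mathcal I_\alpha\cap\mathcal T_k$.

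\paragraph{The design constants.}
Clearly $\Lambda=1$ for coin flips. For complete randomization with $J=2m$, let $y_j$ be independent signs with means $x_j/\sqrt2$. Then
\[
\E\prod_j(1+\eps_jx_j/\sqrt2)=\frac{\Pr(\sum_jy_j=0)}{\binom{2m}m4^{-m}} .
\]
The denominator is at least $1/(2\sqrt m)$. Since $|\E e^{\mathrm{i}\theta y_j}|^2=1-\frac12\sin^2\theta$, Fourier inversion bounds the numerator by
\[
\frac2\pi\int_0^{\pi/2}\big(1-\tfrac12\sin^2\theta\big)^m\,d\theta\le\frac2\pi\int_0^\infty e^{-2m\theta^2/\pi^2}\,d\theta=\sqrt{\frac\pi{2m}} .
\]
So $\Lambda\le\sqrt{2\pi}<3$. The constant is multiplicative over independent strata, and conditioning on an event of probability $q$ multiplies it by at most $1/q$.

For matched pairs, the assignment is determined by independent fair signs $\eta_h$, one per pair, and $M=\sum_h(\mu_{h1}+\mu_{h2})(1-\eta_h\eta_h')$. Apply the endpoint argument at the endpoints of $\mathcal T_{2k}$, with pairs as coordinates and weights constant within pairs. The design constant of the $\eta_h$ is one. This completes the proof of Proposition \ref{p2}.

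Corollary \ref{c1} follows from the identity
\[
\tau(w)-\tau=\frac{\sum_j(w_j-1)\nc(\tau_j-\tau)}{\sum_jw_j\nc}.
\]
At most $k$ of the factors $w_j-1$ are nonzero, and each lies in $[-1,1]$. \qed

\subsection{Proof of Proposition \ref{p3}}

(a) Set $Y_j^{(1)}=Y_j^{(0)}=J^2$ for $j\le r$, and $Y_j^{(1)}=-Y_j^{(0)}=(-1)^j$ for $j>r$. All points of $\mathcal T_k$ are then $O(1/J)$. Take any sequence $t=t_J\in\mathcal T_k$. On the event $Z_1=\dots=Z_r=1$,
\[
\sum_j(\eps_j-\eps_j')A_j(t)=2J^2\,\#\{j\le r:Z_j'=0\}-\sum_{j>r}\eps_j'Y_j+O(1).
\]
For large $J$ this is positive unless $Z_1'=\dots=Z_r'=1$, an event whose probability tends to $2^{-r}$.

The observed $Y_j$ with $j>r$ are signs, and their average tends to zero in probability. Given $\mathbf Z$ and $Z_1'=\dots=Z_r'=1$, the hypergeometric central limit theorem shows that $J^{-1/2}\sum_{j>r}\eps_j'Y_j$ is asymptotically standard Normal. Hence, when the first $r$ clusters are treated, $p^+(t)$ tends in probability to $2^{-r-1}<\alpha/2$. The same holds for $p^-(t)$ when they are all controls. These two events are disjoint, and each has limiting probability $2^{-r}$.

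(b) The acceptance probability tends to $2^{1-d}$, so the bound on $\Lambda$ follows from Proposition \ref{p2}. Set $Y_j^{(1)}=c>0$ for $j\le k+1$, and set all other potential outcomes to zero. At least one of these $k+1$ clusters keeps weight one, so every point of $\mathcal T_k$ is at least $c/(2J)$.

When all $k+1$ clusters are controls, every observed outcome is zero, and the confidence set has a bound that does not depend on $c$. For large $c$ it then misses all of $\mathcal T_k$. The probability of this event tends to $\min\{1/2,\,2^{d-k-2}\}$, which exceeds $2\alpha$. \qed

\end{document}
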